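# Parikh Automata over Infinite Words: Synthesis up to an Arbitrarily Small Tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parikh automata on infinite words specify quantitative properties of reactive systems. However, games are undecidable for all their acceptance conditions, and model checking is undecidable for all their nondeterministic classes. We show that these obstacles disappear if the counters may be off by $\varepsilon n$ after $n$ steps, for any $\varepsilon>0$.

This holds even for monadic second-order logic with semilinear cardinality constraints and arbitrary quantifier alternation. Given a specification and $\varepsilon$, one can compute either a strategy that satisfies it with tolerance $\varepsilon n$, or a counter-strategy showing that it cannot be satisfied exactly. The proof is a reduction to $\omega$-regular games. Finally, the tolerance is optimal: every sublinear one leaves the problem undecidable.

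## 1 Introduction

Automata-theoretic verification rests on two theorems. Büchi [2] showed that monadic second-order logic (MSO) on infinite words is decidable, and Büchi and Landweber [3] showed that reactive systems can be synthesized from it. But MSO cannot compare quantities. To add this ability, Klaedtke and Rueß [14] introduced cardinality constraints and Parikh automata. Their full logic is undecidable, and Bès [1] proved that adding any cardinality relation that is not already definable has this effect.

Guha, Jecker, Lehtinen, and Zimmermann [12] took Parikh automata to infinite words, with model checking and synthesis as the goals. They proved model checking decidable for deterministic safety and co-Büchi automata, and undecidable for all their other classes. They also proved games undecidable for every class, and observed that the failure of closure properties stands in the way of a matching logic. Later work [10, 11] studies further acceptance conditions, and decidable counting logics such as [13] restrict how counted sets may be quantified.

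Here, we keep the specifications unrestricted and relax their evaluation. After $n$ steps, a vector of counters passes a test if it is within distance $\varepsilon n$ of the semilinear set. Finite-state requirements remain exact. The specifications we cover include

- nondeterministic Parikh automata with safety, reachability, Büchi, or co-Büchi acceptance,
- their Boolean combinations, and
- all MSO sentences with cardinality constraints on prefixes, with any alternation of set quantifiers.

Our main result is that every such specification is, up to the tolerance, the inverse image of an $\omega$-regular language under a map that shortens words online by deleting suffixes. Strategies of both players can be pulled back along such maps. This yields a Büchi–Landweber theorem with tolerance, and thereby algorithms for nonemptiness, universality, and model checking.

The closest earlier result is due to Colcombet and Daviaud [5], who showed that distance automata on finite words can be compared up to a factor $1-\varepsilon$. We borrow their use of factorization forests on weighted matrices, and of short factors to reconnect runs. Their theorem compares two automata, and involves neither nested quantifiers nor a second player. Dreier, Ganian, and Hamm [8] evaluate quantitative MSO queries approximately on a *given* graph, whereas we quantify over all words and strategies. The form of our answers follows $\delta$-decidability over the reals [9].

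Two new tools are needed. The first handles quantifiers: counter automata with penalized zero tests can be approximately complemented, using certificates that are written online. The second handles games: the max-plus matrix of a word can be scaled down online by deleting suffixes. Their proofs are in the appendix.

## 2 Definitions

The factor of a word $w$ between the cut points $s\le t$ is $w[s,t]$. For vectors, $\|\cdot\|$ is the $\ell^1$-norm and $\mathrm{dist}$ is the induced distance. All constants hidden in $O(\cdot)$ are computable.

**Semilinear Sets.** A set $C\subseteq\mathbb N^d$ is semilinear if it is a finite union of sets $v_0+\mathbb Nv_1+\dots+\mathbb Nv_k$. Equivalently, it is definable in Presburger arithmetic. The union $\widehat C$ of the corresponding cones $\mathbb R_{\ge0}v_1+\dots+\mathbb R_{\ge0}v_k$ is at bounded Hausdorff distance from $C$.

**Parikh Automata.** A Parikh automaton $(\mathcal A,C)$ is a nondeterministic finite automaton whose transitions carry vectors from $\mathbb N^d$, together with a semilinear set $C$. A run prefix is an $F$-prefix if it ends in an accepting state, and a $C$-prefix if its vectors sum to an element of $C$.

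Safety, reachability, Büchi, and co-Büchi acceptance require that all, some, infinitely many, or almost all prefixes are both. Asynchronous reachability and Büchi acceptance impose the requirement on the two kinds of prefixes separately [12].

**Max-plus Automata.** A max-plus automaton $B$ has rational weights on its transitions, and $B(u)$ is the largest weight of an accepting run on $u$. Let $T(u)$ be the matrix of largest path weights on $u$, so $T(uv)=T(u)T(v)$ in the $(\max,+)$-semiring.

The *support* of a matrix is its set of finite entries. For $\theta\ge0$, the matrix $\theta T$ is obtained by multiplying these entries by $\theta$. Let $\|T-T'\|$ be the largest difference of finite entries if the supports agree, and $\infty$ otherwise. These distances are subadditive under products.

**Splits.** A split of height $K$ gives each cut point $t>0$ of a word a *rank* in $\{1,\dots,K\}$. A *series* is a maximal set of points of equal rank with no higher rank between them. Its *pieces* are the factors between consecutive points.

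**Proposition 1** (Simon [17], Colcombet [4]). *For a morphism into a finite semigroup, one can compute $K$ such that:*

1. *Every word has a split of height $K$ in which all pieces of a series have the same idempotent image.*
2. *Every word has a split of height $K$ in which $xy=x$ for all images $x,y$ of pieces of one series. Here, the rank of $t$ is computed from $w[0,t]$.*

**Games.** Let $L\subseteq(\Sigma_1\times\Sigma_2)^\omega$. In each round of $G(L)$, Player 1 picks a letter of $\Sigma_1$, and then Player 2 picks one of $\Sigma_2$. Player 2 wins if the outcome is in $L$.

**Proposition 2** ([3]). *If $L$ is $\omega$-regular, then one player has a finite-state winning strategy in $G(L)$, and it can be computed.*

## 3 Tolerance over Infinite Words

A *constraint* $C(y;X_1,\dots,X_d)$ consists of a semilinear set $C$, a position variable $y$, and set variables $X_i$. It holds if
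$$x=(|X_1\cap[0,y)|,\dots,|X_d\cap[0,y)|)\in C,$$
and it holds *with tolerance* $\varepsilon$ if $\mathrm{dist}(x,C)\le\varepsilon y$. We treat constraints with empty $C$ as the formula "false".

Formulas are built from MSO formulas and constraints using $\wedge$, $\vee$, and existential and universal quantification over positions and sets. Negation is available by complementing the sets $C$. A sentence $\varphi$ has the language $L(\varphi)$, and the larger language $L^\varepsilon(\varphi)$ in which all constraints are evaluated with tolerance $\varepsilon$.

Likewise, $L^\varepsilon(\mathcal A,C)$ is obtained by counting a prefix of length $n$ as a $C$-prefix if its sum is within $\varepsilon n$ of $C$.

**Remark 1.** For each acceptance condition, $(\mathcal A,C)$ translates into a sentence $\varphi$. It guesses the set of positions of each transition, and applies the inverse image of $C$ to their cardinalities. Then $L(\varphi)=L(\mathcal A,C)$ and $L^\varepsilon(\varphi)\subseteq L^{O(\varepsilon)}(\mathcal A,C)$. So our positive results apply to all these automata.

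**Example 1.** Let $\varphi$ state that the word can be cut into sessions from a given regular language such that, for every union $X$ of sessions and every session end $y$, the set $X\cap[0,y)$ contains at most as many $a$'s as $b$'s. Then $L(\varphi)$ asks that no session has an excess of $a$'s. The language $L^\varepsilon(\varphi)$ asks that the excesses of the sessions before $y$ sum to at most $\varepsilon y$.

Note that the tolerance blurs congruences in $C$. They stay exact if they are expressed in MSO instead.

A *sampler* is a computable map $S\colon\Sigma^*\to\Sigma^*$ that fixes the empty word and such that $S(ua)$ is always a prefix of $S(u)a$. Thus, it pushes each letter on a stack and may then truncate the stack. A map $\kappa\colon\Sigma^\omega\to\Sigma^\omega$ is a *sampling map* if there is a sampler $S$ such that each prefix of $\kappa(w)$ is a prefix of $S(w[0,t])$ for all large $t$.

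**Theorem 1.** *Given a sentence $\varphi$ and a rational $\varepsilon>0$, one can compute an $\omega$-regular language $R$ and a sampling map $\kappa$ with*
$$L(\varphi)\subseteq\kappa^{-1}(R)\subseteq L^\varepsilon(\varphi).$$

The next two sections prove this theorem.

## 4 Closure Properties

In this section, we work on nonempty finite words and introduce a model that is closed under the operations of the logic, up to small errors.

A *nested machine* $M$ of height $H$ is a nondeterministic finite automaton. Each transition carries a rational *reward*, vectors $x_1,\dots,x_H\in\mathbb Q^d$, and a *reset level* $c\in\{0,\dots,H\}$. Cutting a path after every transition with $c\ge j$ yields its *$j$-cells*. The *penalty* of a $j$-cell is the norm of the sum of its vectors $x_j$.

The value of a path is its total reward minus the penalties of all cells of levels $1,\dots,H$. Then $M(w)$ is the largest value of an accepting run on $w$. The machine is *total* if every word has such a run. Machines of height $0$ are max-plus automata.

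A computable, length-preserving map $\alpha\colon\Sigma^+\to\Gamma^+$ is *causal* if $\alpha(u)$ is always a prefix of $\alpha(ua)$.

**Theorem 2.** *Given a total nested machine $M$ and $\varepsilon>0$, one can compute a total max-plus automaton $B$ over some $\Sigma\times\Gamma$ and a causal map $\alpha$ such that, for all $w$ and all $A\in\Gamma^{|w|}$,*
$$M(w)\le B(w,A)\qquad\text{and}\qquad B(w,\alpha(w))\le M(w)+\varepsilon|w|.$$

Call $f\colon\Sigma^+\to\mathbb R$ *approximable* if, given $\varepsilon>0$, one can compute a total nested machine $M$ with $|M(w)-f(w)|\le\varepsilon|w|$ for all $w$.

**Lemma 1.** *If $B$ is a total max-plus automaton, then $-B$ is approximable, uniformly in $B$.*

**Corollary 1.** *Approximable functions are effectively closed under negation, binary maxima and minima, and the projections $\max_X f(w,X)$ and $\min_X f(w,X)$.*

*Proof.* Maxima are implemented by nondeterminism. By Theorem 2, $-M(w)$ is within $\varepsilon|w|$ of $\max_A(-B(w,A))$, which is approximable by Lemma 1. Minima follow by duality. ∎

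## 5 Expressiveness

We now show that sampling preserves everything the logic can observe. We begin with a single max-plus automaton.

**Theorem 3.** *Given a max-plus automaton and $\eta>0$, one can compute a constant $c$ with the following property. For every rational $\lambda\in(0,1]$, one can compute a sampler $S$ such that, for all $u$,*
$$\|T(S(u))-\lambda T(u)\|\le\eta\lambda|u|+c.$$

The important point is that $c$ does not depend on $\lambda$.

Next, we define a metric version of the types of the composition method [16]. Fix $k\ge1$ and a morphism $\mu$ from $(\Sigma\times\{0,1\}^k)^+$ to a finite semigroup. The type $\mathrm{tp}_k(u)$ of a word with $k$ tracks consists of $\mu(u)$ and the vector of frequencies of $1$ on the tracks. Two such types have distance $1$ if their first components differ. Otherwise, their distance $\Delta$ is the largest difference of frequencies.

For a word with $j<k$ tracks, let $\mathrm{tp}_j(u)$ be the set of all $\mathrm{tp}_{j+1}(u,X)$, and let $\Delta$ be the Hausdorff distance.

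**Lemma 2.** *Given $\eta>0$, one can compute $m$ and, for each rational $\lambda\in(0,1]$, a sampler with the following property. On every infinite input its stack reaches length $m$. If this first happens after reading $u$, with stack $v$, then*
$$\big|\lambda|u|-m\big|\le\eta m\qquad\text{and}\qquad\Delta(\mathrm{tp}_0(u),\mathrm{tp}_0(v))\le\eta.$$

*Proof.* Restricting frequencies to a grid gives a finite $\eta'$-net of types, for any $\eta'>0$. For $\tau$ in the net, let $f_\tau(u)=|u|\cdot\Delta(\mathrm{tp}_0(u),\tau)$.

With $k$ tracks, the analogous function is computed by a max-plus automaton. Each Hausdorff distance is a combination of finite maxima, finite minima, and projections. So $f_\tau$ is approximable by Corollary 1. Theorem 2 yields $B_\tau$ and a causal $\alpha_\tau$ with
$$f_\tau(u)-\eta'|u|\le B_\tau(u,A)\ \text{ for all }A,\qquad B_\tau(u,\alpha_\tau(u))\le f_\tau(u)+2\eta'|u|.$$

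Apply Theorem 3, with accuracy $\eta'$, to the disjoint union of the $B_\tau$ and a one-state automaton that computes the length. Run the resulting sampler on the input annotated by all $\alpha_\tau$, and erase the annotation from its stack. By causality, this is a sampler over $\Sigma$.

Take $m\ge c/\eta'$. The length automaton shows that the stack reaches length $m$, and that $\lambda|u|=m+O(\eta'm)$ at that time. Let $\tau$ be $\eta'$-close to $\mathrm{tp}_0(u)$, and let $A$ be the annotation that $v$ inherits. Then
$$f_\tau(v)\le B_\tau(v,A)+\eta'm\le\lambda B_\tau(u,\alpha_\tau(u))+O(\eta'm)\le O(\eta'm).$$
So both types are $O(\eta')$-close to $\tau$, with an absolute constant. Choose $\eta'$ accordingly. ∎

*Proof of Theorem 1.* Code positions by singletons and write $\varphi=Q_1X_1\cdots Q_kX_k\,\psi$, where $\psi$ is a positive Boolean combination of MSO formulas and constraints. A constraint is false if its position variable is not a singleton.

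By [2], there is a morphism $\mu$ such that two infinite products whose factors have pairwise equal images satisfy the same MSO subformulas of $\psi$. Let $\mu$ also record whether each track has zero, one, or more elements.

*The map.* Fix a small rational $\eta$, take $m$ from Lemma 2, and let $N\ge m/\eta$ and $n_i=(1+\eta)^iN$. The map $\kappa$ copies the prefix $u_0$ of length $N$. In phase $i\ge1$, it runs the sampler for $\lambda=m/(\eta n_{i-1})$ until that sampler has produced a word $v_i$ of length $m$, which is then kept forever. Thus,
$$w=u_0u_1u_2\cdots,\qquad\kappa(w)=u_0v_1v_2\cdots,\qquad |u_i|=(1\pm\eta)(n_i-n_{i-1}).$$

*The language.* Consider $k$ sets of positions of $\kappa(w)$. Let $f_0$ and $f_i$ be their frequency vectors in $u_0$ and $v_i$. Define
$$z_0=f_0,\qquad z_i=\frac{z_{i-1}+\eta f_i}{1+\eta}.$$
Define $\tilde z_i$ by the same recursion, rounding down to multiples of $\eta^2$ at each step. The recursion is a contraction, so $\tilde z_i=z_i+O(\eta)$. A finite automaton can compute the $\tilde z_i$.

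Now replace each constraint $C(y;\dots)$ in $\varphi$ by the following MSO condition. If $y<N$, it is the exact constraint. If $y$ lies in $v_i$, it is $\mathrm{dist}(\tilde z_{i-1},\widehat C)\le\varepsilon/2$, using the relevant coordinates. Call the resulting sentence $\varphi'$, and let $R=L(\varphi')$.

*Correctness.* Call assignments of $X_1,\dots,X_j$ on $w$ and on $\kappa(w)$ *matched* if they agree on $u_0$, and give $u_i$ and $v_i$ types at distance at most $\eta$ for all $i\ge1$. The empty assignments are matched. By the definition of the Hausdorff distance, any extension by one set on either side can be matched on the other side, phase by phase.

So it suffices to compare the atoms under matched assignments of all $k$ sets. The MSO subformulas agree, as do constraints with $y<N$. Otherwise, $y$ lies in the same phase $i$ on both sides. On $w$, we have $y=(1+O(\eta))n_{i-1}$, and the vector of cardinalities is $x=n_{i-1}(z_{i-1}+O(\eta))$. As $y\ge1/\eta$,
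$$\mathrm{dist}(x,C)/y=\mathrm{dist}(\tilde z_{i-1},\widehat C)+O(\eta).$$
Choose $\eta$ so that this error is at most $\varepsilon/2$. Then the exact constraint on $w$ implies the new condition on $\kappa(w)$, which implies the constraint with tolerance on $w$. Since $\psi$ is positive, both inclusions follow. ∎

## 6 Decision Problems

### 6.1 Infinite Games

**Theorem 4.** *There is an algorithm that, given a sentence or Parikh automaton $\varphi$ and a rational $\varepsilon>0$, outputs a program for one of the following:*

1. *a winning strategy of Player 2 in $G(L^\varepsilon(\varphi))$, or*
2. *a winning strategy of Player 1 in $G(L(\varphi))$.*

*Proof.* Take $R$ and $\kappa$ from Theorem 1, and let $S$ be the sampler of $\kappa$. Compute a winning strategy $\sigma$ in $G(R)$, viewed as a function of the history of pairs of letters. Its owner plays as follows: after the history $u$, move as $\sigma$ does after the history $S(u)$.

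Prefixes of histories consistent with $\sigma$ are consistent with $\sigma$. By induction, every $S(u)$ is therefore consistent with $\sigma$, and so is $\kappa(w)$ for the outcome $w$. If $\sigma$ belongs to Player 2, then $w\in\kappa^{-1}(R)\subseteq L^\varepsilon(\varphi)$. Otherwise, $w\notin\kappa^{-1}(R)\supseteq L(\varphi)$. ∎

**Corollary 2.** *Given a sentence $\varphi$, the infimum of those $\beta\in[0,1]$ for which Player 2 wins $G(L^\beta(\varphi))$ can be computed to any precision. Here, $\inf\emptyset=1$.*

*Proof.* For rational $\beta$, the condition $\mathrm{dist}(x,C)\le\beta y$ is semilinear in $(x,y)$. So $L^\beta(\varphi)=L(\varphi_\beta)$ for a sentence $\varphi_\beta$, which satisfies $L^\varepsilon(\varphi_\beta)\subseteq L^{\beta+2\varepsilon}(\varphi)$. Apply Theorem 4 to $\varphi_\beta$ for all multiples $\beta\le1$ of $\varepsilon$. ∎

### 6.2 Nonemptiness, Universality, and Model Checking

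**Corollary 3.** *Given $\varphi$, $\varepsilon$, and a finite transition system $\mathcal T$, one can compute a true statement from each of the following pairs:*

1. *$L^\varepsilon(\varphi)$ is nonempty, or $L(\varphi)$ is empty.*
2. *$L^\varepsilon(\varphi)$ is universal, or $L(\varphi)$ is not universal.*
3. *$L(\mathcal T)\subseteq L^\varepsilon(\varphi)$, or $L(\mathcal T)\not\subseteq L(\varphi)$.*

*Proof.* For the first two items, let only Player 2, respectively only Player 1, choose letters. For the third, apply the second to the sentence "$w\notin L(\mathcal T)$ or $\varphi$". ∎

Finally, we show that the tolerance cannot be reduced. For $g\colon\mathbb N\to\mathbb R_{\ge0}$, define $L^g$ by using $g(n)$ in place of $\varepsilon n$.

**Theorem 5.** *Let $g(n)=o(n)$. No algorithm, given a synchronous Büchi Parikh automaton, always outputs a true statement among "$L^g$ is universal" and "$L$ is not universal". Hence, model checking and games are undecidable with tolerance $g$ as well.*

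*Proof.* It is undecidable whether a max-plus automaton $B$ with integer weights satisfies $B(u)\ge0$ for all $u\in\Sigma^+$ ([15], see also [7]).

Construct a Parikh automaton over $\Sigma\cup\{\#\}$ with $C=\{(x,x')\mid x\ge x'\}$ and two components. The first accepts the words outside $(\Sigma^+\#)^\omega$ without changing the counters. The second simulates an accepting run of $B$ on each block. It adds positive weights to $x$ and the absolute values of negative weights to $x'$, and it is in an accepting state exactly after each $\#$.

If $B\ge0$, then $L$ is universal. If $B(u)<0$, consider $(u\#)^\omega$. After $i$ blocks, the counters of every run of the second component are at distance at least $i$ from $C$. This exceeds $g(i(|u|+1))$ for all large $i$, so $L^g$ is not universal. In each case exactly one of the two statements is true. ∎

## 7 Conclusion

We have shown that synthesis from Parikh automata, and from full MSO with cardinality constraints, is decidable with every linear tolerance and with no sublinear one.

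The complexity for the logic is necessarily nonelementary, since it contains MSO. We have not determined the complexity for Parikh automata. Our strategies are computable but use unbounded memory, and we leave open how much memory is needed. We also leave open whether a similar theorem holds on trees.

# Appendix

## A Proofs omitted in Section 4

### A.1 Proof of Theorem 2

It suffices to lower the height by one and iterate. Given $M$ of height $H\ge1$, we construct a total machine $M'$ of height $H-1$ and a causal $\alpha$ with
$$M(w)\le M'(w,A)\ \text{ for all }A,\qquad M'(w,\alpha(w))\le M(w)+O(\varepsilon|w|).$$

The idea is to replace the penalty $\|x\|$ of an $H$-cell by $\xi\cdot x$, where $\xi\in[-1,1]^d$ is supplied by the annotation. This can only increase values. To find good multipliers $\xi$, we sort all possible cells online into boundedly many classes, each of which is almost convex.

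Constants in $O(\cdot)$ depend only on $M$. Let $1/\varepsilon$ be a large integer, let $n=|w|$, and put
$$I=2H/\varepsilon,\qquad\gamma=\varepsilon^{3I},\qquad\delta=(\varepsilon\gamma)^4.$$

For a path $\pi$, let $\mathrm{val}_c(\pi)$ be its reward minus its penalties of levels at most $c$. Let $x_j(\pi)$ be the sum of its vectors $x_j$, and let $x_{>c}(\pi)$ be the tuple of these sums for $j>c$. Removing $y$ transitions from an end of $\pi$ changes these quantities by $O(y)$. By the triangle inequality, $\mathrm{val}_c$ is superadditive under concatenation.

Let $V_t(q)$ be the largest value of a run on $w[0,t]$ from an initial state to $q$. Every path $\pi$ on $w[s,t]$ from $p$ to $q$ satisfies
$$V_s(p)+\mathrm{val}_H(\pi)\le V_t(q).\tag{1}$$

**Ranks.** The *step* of a path is the triple of its first state, highest reset level, and last state. Mapping a word to the set of steps of its paths is a morphism. We use the lexicographically least split given by Proposition 1.1 for this morphism.

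We may treat its ranks as part of the input. Indeed, the split is MSO-definable. So there is a morphism $\nu$ to a finite monoid such that $w[0,t]$ and $\nu(w[t,n])$ determine all ranks up to $t$. At time $t$, the map $\alpha$ outputs one annotation for each possible value of $\nu(w[t,n])$. The machine $M'$ guesses and verifies these values, and reads the corresponding annotation.

**Flat intervals.** Cut $w[0,t]$ at all points of rank at least $k$, and call the resulting intervals *segments*, for any $k$. A point $0<b<t$ is *prominent at time $t$* if it is an endpoint of a segment of length at least $\delta^3(t-b)$.

Let $G\subseteq[0,t]$ be an interval without prominent interior points. Its interior points of highest rank belong to one series. All of them except the first are the *joints* of $G$. If there are joints, then each point $y\in G$ is within $O(\delta^3(t-y))$ of one.

For points $b<b'$ of a series, neither of them its first, consider the functions
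$$h_q(b,b')=V_{b'}(q)-V_b(q),\qquad h_{q,c,\xi}(b,b')=\max_\pi\big(\mathrm{val}_c(\pi)-\xi\cdot x_{>c}(\pi)\big).$$
Here, $\pi$ ranges over the paths on $w[b,b']$ from $q$ to $q$ with no reset above $c$. The entries of $\xi$ are multiples of $\delta$ in $[-1,1]$.

All factors between points of a series admit the same steps. So each function is defined either throughout the series or nowhere on it. Also, if $b^-$ precedes $b$ in the series, then rerouting an optimal run from $b^-$ onward gives
$$|h_q(b,b')|=O(b'-b^-).\tag{2}$$

Call $G$ *flat at time $t$* if it has no prominent interior point and, for each function $h$ defined on its joints, the following holds. The slopes $h(b,b')/(b'-b)$, taken over all joints with $b'-b\ge\delta(t-b)$, differ by at most $\delta$.

Flatness depends only on the ranked prefix $w[0,t]$, and it persists as $t$ grows. For flat $G$, there are numbers $\tau_h=O(1)$ such that all joints $b<b'$ satisfy
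$$h(b,b')=\tau_h(b'-b)+O(\delta(t-b)).\tag{3}$$
For close joints, this holds because both $h(b,b')$ and $b'-b$ are $O(\delta(t-b))$.

**Lemma 3.** *Let $N(t)$ be the largest number of non-overlapping intervals that are not flat at time $t$. Then $\sum_{t\le n}N(t)\le K'n$, where $K'$ is computable from $M$ and $\delta$.*

*Proof.* A segment of $w$ of length $y$ makes each of its endpoints prominent at most $y/\delta^3$ times. This accounts for the intervals with prominent interior points. For the others, fix the rank of their joints and a function $h$ that violates flatness.

*Extending $h$.* We construct a superadditive function $\bar h$ on real intervals, with $0\le\bar h(J)\le C|J|$ and $C=O(1)$. Let $C_0$ be a large constant.

- For $h=h_{q,c,\xi}$, sum $h(b,b')+C_0(b'-b)$ over all series of the fixed rank on which $h$ is defined. Here, $b$ and $b'$ are the extreme points of the series in $J$, ignoring its first point. Series with fewer than two such points contribute $0$.
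- For $h=h_q$, place the value $V_b(q)$ at the midpoint of the piece ending in $b$, and interpolate linearly within each series. By (2), the slopes are $O(1)$. Let $\bar h(J)$ be the integral of this slope over $J$, taken as zero elsewhere, plus $C_0|J|$.

Write $s(J)=\bar h(J)/|J|$. For the pairs of joints in the definition of flatness, $s$ equals the slope of $h$ plus $C_0+O(\delta^2)$. So each interval $G$ under consideration contains $J,J'$ with $|s(J)-s(J')|\ge\delta/2$, where $|J|\ge\delta(t-\min J)$ and likewise for $J'$.

*Dyadic intervals.* Take a shifted dyadic grid whose top intervals have length between $8n$ and $16n$. At most two of them meet $[0,n]$, and we work inside these. Call a dyadic interval $D$ *rough* if it contains some $J$ with $|J|\ge\delta|D|/16$ and $|s(J)-s(D)|>\delta/8$.

Let $D'$ range over the descendants of $D$ that lie $r$ generations below. Apply superadditivity to those inside $J$, and to those outside $J$. This gives
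$$|\bar h(J)-s(D)|J||\le|D|\big(\operatorname{avg}|s(D')-s(D)|+2C2^{-r}\big).$$
So for large $r$, depending on $\delta$, rough intervals have $\operatorname{avg}|s(D')-s(D)|\ge\delta^2/256$.

Put $\psi(s)=s(2C-s)$. As $\operatorname{avg}s(D')\le s(D)\le C$, we have
$$\psi(s(D))-\operatorname{avg}\psi(s(D'))\ge\operatorname{avg}(s(D')-s(D))^2.$$
Multiplying by $|D|$ and summing, the left side telescopes. Hence the rough intervals have total length $O_\delta(n)$.

Moreover, the values $s(D)$ along the dyadic intervals around a random point form a bounded supermartingale. By Doob's upcrossing inequality, the largest number of disjoint ranges of generations over which it changes by at least $\delta/4$ has expectation $O_\delta(1)$.

*Counting.* Shift the grid uniformly at random. For $y=t-\min J$, let $D(J)$ be the dyadic interval containing $t$ whose length is in $[8y,16y)$. With probability at least $3/4$, both $D(J)\supseteq[\min J,t]$ and $D(J')\supseteq[\min J',t]$. In that case both contain $[t-1,t]$, and either one of them is rough or their values $s$ differ by at least $\delta/4$.

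Across each $G$, the distance to $t$ shrinks by a factor of at most $1-\delta$. So each generation lies in the range of only $O(1/\delta)$ non-overlapping intervals $G$. Thus, up to a factor $O_\delta(1)$, their number is bounded by the expected number of rough intervals and changes around a point of $[t-1,t]$. Summing over $t$ proves the lemma. ∎

**Marks.** Call $t$ *crowded* if $N(t)>K'/\varepsilon$. There are at most $\varepsilon n$ crowded times.

We maintain a set of *marks*, initially $\{0\}$, in the manner of exponential histograms [6]. At time $t$, the marks cut $[0,t]$ into *gaps*. If $t$ is crowded, nothing changes. Otherwise, we add $t$ and then, as long as two adjacent gaps have a flat union, delete the mark between them.

There are always at most $2K'/\varepsilon+2$ gaps. Every gap is flat or *blind*, meaning that all its interior points are crowded.

**Itineraries.** Given a path and a rank $k$, select its interior points of rank $k$, except the first. They cut the path into a *head*, middle parts, and a *tail*.

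Fix a linear order on steps that refines the order on reset levels. Write the sequence of middle steps as $\beta\sigma\Lambda\beta'$, where $\sigma$ is its largest step, $\sigma$ does not occur in $\beta$ or $\beta'$, and $\Lambda$ is empty or ends with $\sigma$. Decompose $\beta$ and $\beta'$ recursively. This cuts the middle into $O(1)$ *stretches* $\sigma\Lambda$.

The *itinerary* lists the steps of the head and the tail, and for each stretch the step $\sigma$ and whether $\Lambda$ is empty. If no point is selected, it records just this fact. Itineraries are MSO-definable. So one finite semigroup morphism on ranked paths determines the step and the itineraries for all $k$.

**Classes.** A *candidate* at time $t$ is a nonempty path $\rho$ on some $w[s,t]$ that starts in a state $p$ with finite $V_s(p)$ and has no reset of level $H$ before its last transition. Its *class* records

- the gap in which it starts,
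- the image under the above morphism of its portion in each gap, and
- the whole path, if $|\rho|\le2/\gamma$.

The number of classes is bounded independently of $w$ and $t$. The class at time $t+1$ is determined by the class at time $t$, the next ranked transition, and the update of the marks. Let $z(\rho)$ be the number of crowded times in $(s,t]$.

**Lemma 4.** *Consider a probability distribution on one class, whose candidates end in $q$, and let $\ell=\mathbb E|\rho|$. Then*
$$\mathbb E\big[V_s(p)+\mathrm{val}_{H-1}(\rho)\big]-\|\mathbb E\,x_H(\rho)\|\le V_t(q)+O(\varepsilon\ell+\mathbb E\,z(\rho)).$$

*Proof.* For a class with a single candidate, this is (1). So assume $\ell>2/\gamma$. We construct one path ending in $q$ that is almost as good as the mean, and apply (1) to it.

*Summaries.* The summary $(v,x)$ of a path with highest reset level $c$ is defined as follows. The number $v$ is the reward minus the penalties of the cells delimited on both sides by resets of the path. For $j\le c$, the vector $x$ lists the sums of $x_j$ up to the first, and after the last, reset of level at least $j$. For $j>c$, it lists the total sum. The *loss* from $(v,x)$ to $(v',x')$ is $v-v'+\|x-x'\|$.

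Fix the highest reset levels of several paths. The summary and the value of their concatenation are then functions of their summaries, and each listed vector enters exactly one sum. Therefore, losses are subadditive under concatenation, and the loss bounds the decrease in value. By convexity of the norm, concatenating mean summaries causes no loss relative to the mean summary of the concatenations.

*Choosing a scale.* The gaps after the starting gap have total length at most $\ell$. For each level $j$, flag those among them in which the candidates have a reset of level at least $j$. A *span* is the sequence of these gaps from one flagged gap to the next, inclusive. The initial and the final sequence also count as spans. All spans together have length at most $2H\ell$.

The ranges $[\varepsilon a,a/\varepsilon^2)$ for $a=\ell\varepsilon^{3i}$, $1\le i\le I$, are disjoint. Fix $a$ such that the spans with length in its range have total length at most $\varepsilon\ell$. Note that $2\le\gamma\ell\le a\le\varepsilon\ell$.

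Call a gap *large* if the mean length of the portions in it exceeds $a$. There are $O(1/\gamma)$ large gaps. In a large flat gap, we use itineraries for the rank of its joints. The selected points are then joints, and heads, tails, and single pieces have length $O(\delta^3|\rho|)$.

*The start.* If the starting gap is large and flat, remove the head from each candidate. Otherwise, remove its whole portion in that gap. The mean number of removed transitions is $O(\varepsilon\ell+\mathbb E\,z(\rho))$. By (1), this lowers the left side of the claim by at most the same order.

All trimmed candidates start in the same state $p'$, at times $s'$. If whole portions were removed, let $b$ be the common value of $s'$. Otherwise, let $b$ be a joint within $O(\delta^3\ell)$ of $\mathbb E s'$. By (3) for $h_{p'}$,
$$\mathbb E\,V_{s'}(p')\le V_b(p')+O(\delta\ell).$$
The new path starts in $p'$ at time $b$. If nothing is left of the candidates, we are done.

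*Large flat gaps.* We construct a path through such a gap, with the common step of the portions, whose loss from the mean summary is $O(\delta^{1/4}\ell)$. In the starting gap, it begins at $b$.

Copy the tail, and the head if present, from any candidate, at loss $O(\delta^3\ell)$. Cut the rest at joints into one interval per stretch. If the stretch has mean length $D$, give its interval length $D+O(\delta^3\ell)$, and exactly one piece if its $\Lambda$ is empty. This is possible because $\delta^3\ell$ is much smaller than $a$: place the intervals from both ends, and let the longest stretch absorb the rounding.

Consider a stretch $\sigma\Lambda$, where $\sigma$ has level $c$ and ends in $q'$. Realize $\sigma$ on the first piece, which is possible since all pieces admit the same steps. If $\Lambda$ is empty, the loss is $O(\delta^3\ell)$.

Otherwise, in each candidate, $\Lambda$ is a path from $q'$ to $q'$ with no reset above $c$. Both the first and the last piece of the stretch have highest reset level $c$. So, up to $O(\delta^3|\rho|)$, its summary has $v=\mathrm{val}_c(\Lambda)$, zero vectors at the levels up to $c$, and $x_{>c}(\Lambda)$ above. Let $\bar v$ and $\bar x$ be the means of $\mathrm{val}_c(\Lambda)$ and $x_{>c}(\Lambda)$. Writing $\tau_\xi$ for the slope of $h_{q',c,\xi}$, equation (3) gives
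$$\bar v-\xi\cdot\bar x\le\tau_\xi D+O(\delta\ell).$$

Cut the rest of the new interval at joints into $m=\delta^{-1/2}$ possibly empty parts, each of length $D/m+O(\delta^3\ell)$. Apply (3) to one part. With $\pi$ ranging over its paths from $q'$ to $q'$ with no reset above $c$, we get
$$\max_\pi\big[\mathrm{val}_c(\pi)-\xi\cdot(x_{>c}(\pi)-\bar x/m)\big]\ge\bar v/m-O(\delta\ell).$$
As the grid has mesh $\delta$, this extends to all $\xi$ with entries in $[-1,1]$. By the minimax theorem, some distribution on these paths satisfies
$$\mathbb E\,\mathrm{val}_c(\pi)-\|\mathbb E\,x_{>c}(\pi)-\bar x/m\|\ge\bar v/m-O(\delta\ell).$$

Draw the $m$ paths independently. The sum of their vectors deviates from its mean by $O(\ell/\sqrt m)$ in expectation. So some outcome has loss $O(m\delta\ell+\ell/\sqrt m)=O(\delta^{1/4}\ell)$. In total, the large flat gaps lose $O(\delta^{1/4}\ell/\gamma)=O(\varepsilon\ell)$.

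*Large blind gaps.* In such a gap after the starting one, copy the portion of any candidate. The loss is linear in the length of the gap, so the total is $O(\mathbb E\,z(\rho))$.

*Small gaps.* Group the remaining gaps into $O(\ell/a)$ *blocks* of consecutive gaps, each of length at most $2a$. For each block, independently draw a candidate and copy its portion. The states at the marks agree, so we obtain a path.

Compare its expected value with the value obtained by using the mean summary in each block. Rewards, and penalties counted within one block, have the same expectation. Only $O(\ell/a)$ other cells meet blocks, and each is associated with its own span.

If that span has length $y$, the random part of the cell's vector is a sum of independent terms. Each term has size $O(a)$, and their sizes total $O(y)$. So its expected deviation from the mean is $O(\min(y,\sqrt{ay}))$. Each of the three cases contributes $O(\varepsilon\ell)$:

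- If $y<\varepsilon a$, there are $O(\ell/a)$ such cells.
- If $\varepsilon a\le y<a/\varepsilon^2$, we use the choice of $a$.
- If $y\ge a/\varepsilon^2$, then $\sqrt{ay}\le\varepsilon y$.

Finally, consider the value obtained by using mean summaries everywhere. A candidate is a single $H$-cell. By convexity of the penalties of lower levels, this value is at least $\mathbb E\,\mathrm{val}_{H-1}-\|\mathbb E\,x_H\|$ for the trimmed candidates. Some outcome of the construction reaches this bound up to $O(\varepsilon\ell+\mathbb E\,z(\rho))$, and (1) completes the proof. ∎

**The machine.** By Lemma 4 and the minimax theorem, each class has a multiplier $\xi\in[-1,1]^d$ such that *all* its candidates satisfy
$$V_s(p)+\mathrm{val}_{H-1}(\rho)-\xi\cdot x_H(\rho)\le V_t(q)+O(\varepsilon|\rho|+z(\rho)).\tag{4}$$
Rounding $\xi$ to multiples of $\varepsilon$ preserves (4). Such a multiplier can be found by exhaustive search from the ranked prefix $w[0,t]$.

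At time $t$, the map $\alpha$ outputs the update table for classes and a multiplier for each class. The alphabet $\Gamma$ consists of all total tables of this form.

The machine $M'$ simulates $M$, capping reset levels at $H-1$, and tracks the class of the current $H$-cell. It guesses $\xi$ when the cell begins, subtracts $\xi\cdot x_H$ from each reward, and checks $\xi$ against the annotation when the cell ends.

For every annotation, each run of $M$ yields a run of $M'$ of at least the same value, as $\xi\cdot x\le\|x\|$. For the annotation $\alpha(w)$, sum (4) over the $H$-cells of an accepting run. The terms $V$ telescope, so its value in $M'$ is at most $M(w)+O(\varepsilon n)$. ∎

### A.2 Proof of Lemma 1

Scale the weights into $[-1,1]$, and let $Q$ be the state set of $B$. An *estimator* is a nested machine without rewards. Each of its accepting runs has an *output* $N$, determined by its first state, which is a matrix with finite entries in $[-1,1]$. We require that $\|T(u)-|u|N\|$ is at most the total penalty of the run.

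Call a set $U$ *estimable* if, given $\eta>0$, one can compute an estimator that has a run of penalty at most $\eta|u|$ on each $u\in U$.

If $\Sigma^+$ is estimable, the lemma follows. Give each letter the reward $-\max N(p,q)$, with the maximum taken over initial $p$ and accepting $q$. The resulting value lies between $-B(u)-2\eta|u|$ and $-B(u)$.

The set $\Sigma$ is estimable, and so are finite unions of estimable sets. By Proposition 1.1, applied to supports, it remains to treat concatenation and idempotent iteration.

In both cases, the machine runs given estimators on factors, resetting all their levels between factors, and uses one new top level. On that level, it can charge $\big|y-\theta|u|\big|$, where $y$ is the number of letters of a specified kind and $\theta$ is guessed from a finite grid. To do so, it adds $1-\theta$ on these letters and $-\theta$ on the others. It can also charge a fixed amount per letter.

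*Concatenation.* For $u=u_1u_2$, guess $\theta$ and charge $2\big||u_1|-\theta|u|\big|$. Output $(\theta N_1)((1-\theta)N_2)$. A fine grid makes the additional penalty arbitrarily small.

*Idempotent iteration.* Let $U$ be estimable, and let all its words have the same idempotent support $e$. Put $E=0\cdot T(u)$ for $u\in U$, and fix a large $L$. Each $u\in U^+$ factors as
$$u=v_0z_1v_1\cdots z_rv_r,$$
where each $v_i$ is a product of between $1$ and $2L$ words of $U$, each $z_i\in U$, and $\sum|z_i|\le|u|/L$. To see this, split the factors into windows of $L+1$, leaving between $1$ and $L+1$ at the end. In each window, pick the shortest of its last $L$ factors.

The machine guesses a factorization, checks that all factors have support $e$, charges $\sum|z_i|$, and estimates each $v_i$ with output $N_i$. The case $r=0$ is then done. Otherwise, put $P_0=N_0E$, $P_r=EN_r$, and $P_i=EN_iE$ for $0<i<r$. Up to the penalties so far, $T(u)$ equals $\prod_i|v_i|P_i$.

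The indices can be cut into at most $2L+3$ consecutive *groups*, including $\{0\}$ and $\{r\}$, each of which is a singleton or has $\sum|v_i|\le|u|/L$. For a non-singleton group, replace its product by $EDE$, where $D$ is diagonal with
$$D(q,q)=\sum_i|v_i|P_i(q,q).$$
This matrix has support $e$ and is entrywise at most the product it replaces.

Conversely, a path through the whole product changes its strongly connected component of $e$ in at most $|Q|$ groups. Within one component, all entries of $P_i=EP_iE$ are equal. So the replacements change the whole product by at most $2|Q|$ times the largest length of a non-singleton group.

The machine guesses the groups. For each group and each output $N$, it also guesses the fraction of $u$ covered by the $v_i$ in that group with output $N$. It requires that all fractions sum to at most $1$, and to at most $1/L$ in each non-singleton group. It charges $2|Q|+1$ times the deviation of each guess, and $2|Q|/L$ per letter.

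It outputs the modified product, with lengths replaced by the guessed fractions. The penalties cover all errors. For the factorization above, with fractions rounded down to a fine grid, they are at most $\eta|u|$ once $L$ is large and the inner estimators are accurate enough. ∎

## B Proofs omitted in Section 5

### B.1 Proof of Theorem 3

Scale the weights into $[-1,1]$, and add an isolated state with loops of weight $1$. Then $|u|$ is an entry of $T(u)$, so bounds on matrices also bound lengths. Let $Q$ be the state set.

Compute the split of Proposition 1.2 online, for the morphism mapping $u$ to the support of $T(u)$. By induction on $k$, we prove the claim for factors of the input whose interior points have rank at most $k$. The sampler may read the ranks. For $k=0$, the factor is one letter, and we copy it.

Assume the claim for $k-1$, with accuracy $\eta\le1/40$ and constant $c'$, and call the corresponding sampler the *inner* one. We obtain accuracy $100\eta$ for $k$, which suffices as $\eta$ is arbitrary.

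Run the inner sampler up to the first point of rank $k$, and keep its output. Group the following pieces into *packets*. A packet $\gamma$ ends with the first complete piece of length at most $\eta|\gamma|$.

**Reading a packet.** Let $\gamma$ be the part of the current packet read so far. We maintain a word $v$ on top of the stack and a ratio $\mu\in[\lambda,1]$ such that
$$\|T(v)-\mu T(\gamma)\|\le10\eta\mu|\gamma|,\qquad\text{and}\qquad|v|\le c_1\ \text{ whenever }\mu>\lambda,\tag{5}$$
where $c_1$ does not depend on $\lambda$.

Start with $\mu=1$ and copy the first $n_0=\lceil2(1/\eta+2)c'/\eta\rceil$ letters. Then proceed in *epochs*, each of which doubles $|\gamma|$. During an epoch, run the inner sampler with ratio $\mu$, starting it afresh at the beginning of the epoch and at each point of rank $k$.

At the start of each epoch, we ensure that $|v|\ge n_0$ and that the error is at most $8\eta\mu|\gamma|$. Let $g$ be the value of $|\gamma|$ at that time. Complete pieces that do not end the packet are longer than $\eta g$. So there are at most $1/\eta+2$ calls in the epoch. As $\mu g\ge n_0/2$, they add an error of at most $2\eta\mu g$.

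This gives the first part of (5). At the end of the epoch, the error is at most $5\eta\mu|\gamma|$, and $|v|$ has grown by a factor between $1$ and $3$.

Colour the matrices $T(v)/|v|$ with finitely many colours, say $N$, so that matrices of equal colour are within distance $\eta$. The words $v$ at the starts of epochs are *checkpoints*. At the end of an epoch, do the following:

- If $\mu>3^N\lambda$ and a checkpoint $v'$ on the stack has the colour of $v$, truncate to $v'$ and multiply $\mu$ by $|v'|/|v|$. The error becomes at most $7\eta\mu|\gamma|$, for the new $\mu$.
- If $\mu>3^N\lambda$ and there is no such checkpoint, change nothing.
- If $\mu\le3^N\lambda$, replace $\mu$ by $\max(\lambda,(1-\eta)\mu)$. The error stays at most $8\eta\mu|\gamma|$.

While $\mu>3^N\lambda$, the checkpoints on the stack have distinct colours. So $|v|\le3^Nn_0$ at the end of an epoch, and truncation keeps $\mu>\lambda$. Once $\mu\le3^N\lambda$, it reaches $\lambda$ within $\lceil2N/\eta\rceil$ epochs. This gives the second part of (5).

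**Keeping or erasing a packet.** Suppose the $i$-th packet $\gamma_i$ ends with the word $v_i$, the ratio $\mu_i$, and the last piece $z_i$. Put
$$E_i=0\cdot T(z_i),\qquad P_i=T(v_i)E_i,\qquad\theta_i=\lambda/\mu_i.$$
The support of $z_i$ is idempotent, so $\|T(\gamma_i)-T(\gamma_i)E_i\|\le2|z_i|\le2\eta|\gamma_i|$. With (5), we get
$$\|\lambda T(\gamma_i)-\theta_iP_i\|\le12\eta\lambda|\gamma_i|,\qquad\|T(v_i)-P_i\|\le30\eta|v_i|.\tag{6}$$

If $\theta_i=1$, keep $v_i$. Otherwise, the *shape* $(v_i,E_i)$ belongs to a finite set, of a size $N'$ independent of $\lambda$. Keep or erase $v_i$ so that, for each shape, the number of packets kept is the ceiling of the sum of their $\theta_i$ so far.

Let $b_i=1$ if $v_i$ is kept, and $b_i=0$ otherwise. Then $b_1=1$. For each shape, the sum of $\theta_i-b_i$ over any range of indices is less than $1$ in absolute value.

The identity $xy=x$ for supports gives $E_j(0\cdot P_i)=E_j$. Hence the product of the $P_i$ over the kept packets equals $\prod_ib_iP_i$. We claim that
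$$\Big\|\prod_i\theta_iP_i-\prod_ib_iP_i\Big\|\le|Q|(N'+1)c_1.\tag{7}$$

The supports agree. Take an optimal path for an entry of either product. It passes from $p_{i-1}$ to $q_i$ in $T(v_i)$, and from $q_i$ to $p_i$ in $E_i$. Let $R_i$ be the set of successors of $q_i$ in $E_i$. By $xy=x$, we have $R_i\subseteq R_{i-1}$. So all but at most $|Q|$ indices are *stable*, meaning that $i>1$ and $R_i=R_{i-1}$. The stable indices form at most $|Q|$ ranges, each with constant $R_i$.

At each stable index, replace $(p_{i-1},q_i)$ by a pair $(p,q)$ that maximizes $T(v_i)(p,q)$, subject to $p\in R_i$ and $q$ having the successor set $R_i$ in $E_i$. The sets $R_i$ are unchanged, so the result is again a path with the same endpoints, and it is still optimal.

Its unscaled weight at a stable index with $\theta_i<1$ now depends only on the shape and on $R_i$, and is at most $c_1$ in absolute value. So exchanging the coefficients $\theta_i$ and $b_i$ changes its weight by at most $N'c_1$ per range, and by at most $c_1$ per unstable index. This proves (7).

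**The total error.** Let $u$ be the factor read so far.

- The initial part contributes at most $\eta\lambda|u|+c'$.
- By (5), the unfinished packet contributes at most $10\eta\lambda|u|+3c_1$.
- We have $\sum b_i|v_i|\le\sum\theta_i|v_i|+N'c_1\le2\lambda|u|+N'c_1$. So, by (6) and (7), the complete packets contribute at most $72\eta\lambda|u|$ plus a constant.

The total is at most $100\eta\lambda|u|+c$, where $c$ is computable and independent of $\lambda$. ∎
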